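\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\P}{\operatorname{\mathbb{P}}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathbb{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\sfq}{\mathsf{q}}
\newcommand{\sfr}{\mathsf{r}}

\title{Counting interpolators without leaving the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
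Draw a unit norm linear classifier uniformly among those that fit $n=\lfloor\alpha d\rfloor$ labeled points of $\R^d$ with margin $\kappa\in\R$. For Gaussian mixture and logistic data and small $\alpha$, Chen and El Alaoui proved a quenched large deviation principle for the overlap of this classifier with the signal, and an analogous one for the posterior distribution. We give a short, self-contained proof of both theorems, which identifies the rate function for every $\alpha<1$.

The proof starts from the fact that the uniform measure on the sphere, projected onto the span of the data, has an explicit log-concave density. This yields overlap concentration on the sphere itself, so that one interpolation identity gives matching bounds on the free energy. It also reduces the passage from soft to hard constraints to Minkowski's inequality.
\end{abstract}

{\hypersetup{linkcolor=black}\tableofcontents}

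\section{Introduction}
When a model has more parameters than there are data, many parameter vectors fit the data exactly, and a learning algorithm returns just one of them. To judge how much this choice matters, one needs to know how the others perform.

Chen and El Alaoui~\cite{CE} answered this question for linear classification with a fixed margin and a small sampling ratio $\alpha$. They computed, at the exponential scale, the fraction of interpolators with any prescribed performance. Their proof relaxes the sphere to a Gaussian measure, runs two cavity arguments, shows that the replica-symmetric equations have a unique solution, hardens the constraints one at a time, and finally returns to the sphere.

We show that none of these five steps is needed. Overparametrization itself provides the shortcut: the constraints see only an $n$-dimensional projection of the parameter, and for $\alpha<1$ this projection is strongly log-concave whatever the sign of the margin. We combine this observation with the adaptive interpolation method~\cite{BM,CCGM}. The proof quotes no result from~\cite{CE} or from spin glass theory, only the classical facts listed in Section~\ref{sec:tools}.

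\section{Settings}
We follow the notation of~\cite{CE}. Fix $\lambda>0$ and $\theta_\star\in\cS^{d-1}(\sqrt d)$, and let $n=\lfloor\alpha d\rfloor$. The pairs $(X_i,y_i)\in\R^d\times\{\pm1\}$, $i\le n$, are i.i.d.\ from one of two models.
\begin{enumerate}
\item \textbf{Gaussian mixture:} $y_i$ is uniform and $X_i\,|\,y_i\sim N(\sqrt{\lambda/d}\,y_i\theta_\star,I_d)$.
\item \textbf{Logistic:} $X_i\sim N(0,I_d)$ and $\P(y_i=1\,|\,X_i)=\varphi(\sqrt{\lambda/d}\,X_i\cdot\theta_\star)$, where $\varphi(t)=1/(1+e^{-t})$.
\end{enumerate}
Let $S$ have the law of $y_iX_i\cdot\theta_\star/\sqrt d$. It is $N(\sqrt\lambda,1)$ in the first model, and has density $2\varphi(\sqrt\lambda s)e^{-s^2/2}/\sqrt{2\pi}$ in the second. In both, $\E S^2\le1+\lambda$ and the log-density of $S$ has second derivative at most $-1$.

The performance of $\theta\in\cS^{d-1}(\sqrt d)$ is measured by its overlap $x(\theta)=\theta\cdot\theta_\star/d$. For $u:\R\to[-\infty,\infty)$ and an interval $I\subseteq(-1,1)$, put
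\begin{equation}
\cZ(I)=\int_{\cS^{d-1}(\sqrt d)}\one\{x(\theta)\in I\}\prod_{i=1}^n\exp u\Big(\frac{y_iX_i\cdot\theta}{\sqrt d}\Big)\,\rmd\theta\,,\qquad \cZ=\cZ\big((-1,1)\big)\,,
\end{equation}
where $\rmd\theta$ is surface area. Intervals always have positive length.

\paragraph{Interpolating classifiers}
The \emph{hard constraint} with margin $\kappa$ is $u(h)=\log\one\{h\ge\kappa\}$. For this choice $\cZ$ is the area $|S_\kappa(X,y)|$ of
\[
S_\kappa(X,y)=\big\{\theta\in\cS^{d-1}(\sqrt d):y_iX_i\cdot\theta\ge\kappa\sqrt d\ \text{ for all }i\le n\big\}\,,
\]
and the uniform measure $\mu_{X,y}$ on this set satisfies $\mu_{X,y}(x(\theta)\in I)=\cZ(I)/\cZ$.

\paragraph{The posterior distribution}
Take $u(h)=\sqrt\lambda\,h$ in the Gaussian mixture model and $u(h)=\log\varphi(\sqrt\lambda\,h)$ in the logistic model. Under a uniform prior on $\theta_\star$, the posterior $p_{X,y}$ satisfies $p_{X,y}(x(\theta)\in I)=\cZ(I)/\cZ$. Both functions are \emph{regular}, by which we mean real-valued, concave and differentiable, with a Lipschitz derivative.

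\medskip
An event holds \emph{with overwhelming probability} (w.o.p.) if it has probability at least $1-e^{-d/K}$ for all $d\ge d_0$, where $K$ and $d_0$ may depend on all the fixed parameters. This property is preserved by finite intersections.

\section{Main results}
Let $Z,W$ be standard Gaussians, independent of each other and of $S$. For $x\in(-1,1)$ and $q\in[0,1)$, write $\rho=\sqrt{1-x^2}$ and
\begin{equation}\label{eq:Phi}
\begin{gathered}
\Phi(x,q)=\alpha\Psi(x,q)+J(q)+\log\rho\,,\qquad J(q)=\frac12\frac q{1-q}+\frac12\log(1-q)\,,\\
\Psi(x,q)=\E\log\E_W\exp u\big(xS+\rho\sqrt q\,Z+\rho\sqrt{1-q}\,W\big)\,.
\end{gathered}
\end{equation}
This is the functional of~\cite{CE}. Set
\[
f(x)=\inf_{q\in[0,1)}\Phi(x,q)\in[-\infty,\infty)\,,\qquad\phi=\sup_{x\in(-1,1)}f(x)\,,\qquad\bar\phi(I)=\sup_{x\in I}f(x)-\phi\,.
\]

\subsection{LDP for a uniform interpolator}
\begin{theorem}\label{thm:interp}
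Let $u$ be the hard constraint with margin $\kappa\in\R$, and let $\kappa_+=\max\{\kappa,0\}$. Fix $\delta\in(0,1/10]$ and suppose that
\[
0<\alpha<\alpha_0:=\frac{\delta}{8(1+\lambda+\kappa_+^2)}\,.
\]
In both models $\phi>-\infty$, and for every interval $I\subseteq[-1+\delta,1-\delta]$ and every $\eps>0$, w.o.p.,
\begin{align}
\Big|\frac1d\log|S_\kappa(X,y)|-\phi-\log\sqrt{2\pi e}\Big|&\le\eps\,,\label{eq:area}\\
\Big|\frac1d\log\mu_{X,y}\big(x(\theta)\in I\big)-\bar\phi(I)\Big|&\le2\eps\,,\label{eq:ldp}\\
\frac1d\log\mu_{X,y}\big(|x(\theta)|\ge9/10\big)&<-\frac12\,.\label{eq:caps}
\end{align}
\end{theorem}
This is \cite[Theorem 3.1]{CE}, including its variant with a prescribed $\delta$. The particular $\delta$ used there lies in $[1/18,1/10]$, so it is covered by the choice $\delta=1/18$ here. The event in~\eqref{eq:caps} contains $\{x(\theta)\ge1-\delta\}$ for every $\delta\le1/10$.

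\subsection{LDP for the posterior distribution}
The next statement contains \cite[Theorem 3.5]{CE}.
\begin{theorem}\label{thm:post}
In either model, let $u$ be the function defining the posterior, and let $0<\alpha<1$. Then $\phi$ is finite, and for every interval $I\subseteq(-1,1)$ and every $\eps>0$, the bounds \eqref{eq:area} and~\eqref{eq:ldp} hold w.o.p.\ with $\cZ$ and $p_{X,y}$ in place of $|S_\kappa(X,y)|$ and $\mu_{X,y}$. So does~\eqref{eq:caps}, provided that $\alpha$ is smaller than some $\alpha_0(\lambda)>0$.
\end{theorem}

\subsection{The whole overparametrized regime}
Both theorems come from one formula. We state it for $d$-th roots, which allows $f$ to take the value $-\infty$.
\begin{theorem}\label{thm:master}
Let $0<\alpha<1$, and let $u$ be regular or a hard constraint. For every interval $I\subseteq(-1,1)$ and every $\eps>0$, w.o.p.,
\[
\Big|\cZ(I)^{1/d}-\sqrt{2\pi e}\,\sup_{x\in I}e^{f(x)}\Big|\le\eps\,.
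\]
\end{theorem}
So the large deviation principle holds for every $\alpha<1$ at which $\phi>-\infty$. When $\kappa\le0$ this means every $\alpha<1$, by Lemma~\ref{lem:bounds}. The existence of a typical performance also follows.
\begin{corollary}\label{cor:typical}
In the setting of Theorem~\ref{thm:master}, suppose that $\phi>-\infty$. Then $f$ has a unique maximizer $x_\star$, and $f(x)\le\phi-\frac{1-\alpha}2(x-x_\star)^2$ for all $x\in(-1,1)$.
\end{corollary}
The fixed-point equations for $x_\star$ are the subject of separate propositions in~\cite{CE}. We neither use nor rederive them.

\section{Related work and discussion}
\paragraph{Typical interpolators}
Theisen, Klusowski and Mahoney~\cite{TKM} conjectured that the error of a random interpolator concentrates. The confirmation of this conjecture at small $\alpha$, the rate function, and Theorems~\ref{thm:interp} and~\ref{thm:post} (up to the constants and the range of $\alpha$) are due to Chen and El Alaoui~\cite{CE}.

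\paragraph{The perceptron model}
A slice of $S_\kappa(X,y)$ at fixed overlap is a spherical perceptron with random margins of both signs. For a constant margin $\kappa\ge0$, Gardner's formula~\cite{Ga} for its area was proved by Shcherbina and Tirozzi~\cite{ST}. The argument of~\cite{CE} extends Talagrand's treatment~\cite[Chapters 3 and 8]{Ta}. Variational formulas for the spherical perceptron at every density and positive temperature have recently been obtained in~\cite{OA,AL}; see~\cite{CM} for an account. These address a much harder regime, in which replica symmetry may be broken.

\paragraph{Adaptive interpolation}
Barbier and Macris~\cite{BM} modified the interpolation of Guerra and Toninelli~\cite{GT} by letting the path follow the mean overlap; see~\cite{BKMMZ} for generalized linear models. Closest to our method are the papers of Camilli, Contucci, Gerace and Mingione~\cite{CCGM} and of Camilli, Contucci and Mingione~\cite{CCM}, on smooth concave $u$ with a quadratic confinement in $\R^d$. The first combines two complementary adaptive paths with the Brascamp--Lieb inequality, and obtains bounds that differ by the order of two optimizations. The second closes the gap for the Shcherbina--Tirozzi model by fixing the radius. Because the spherical measure is not log-concave, it does so with Ruelle cascades, Ghirlanda--Guerra identities and synchronization. The formulas of these papers do not cover hard constraints.

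Appendix~\ref{app:mean} is a spherical version of their interpolation, and the use of Peano's theorem there follows~\cite{CCM}. The two-step proof of overlap concentration, first at fixed disorder and then over the disorder, follows~\cite{ST,Ta}. What we add are Lemmas~\ref{lem:poincare} and~\ref{lem:hard}. The first makes the Brascamp--Lieb inequality available on the sphere when $\alpha<1$. Its splitting into two independent variables resembles Bobkov's argument~\cite{Bo} for rotation invariant measures. The second replaces the analysis of hard constraints in \cite[Chapter 8]{Ta} and \cite[Appendix B]{CE}. Both lemmas need $\alpha<1$, and we claim nothing beyond that range.

\section{Proof ideas and roadmap}
By rotation invariance we take $\theta_\star=\sqrt d\,e_1$. Then $y_iX_i=(s_i,g_i)$, where $s=(s_i)_{i\le n}$ consists of independent copies of $S$, and the $n\times(d-1)$ matrix $A$ with rows $g_i$ is standard Gaussian and independent of $s$. Write $\theta/\sqrt d=(x,\rho\sigma)$, and let $\nu$ be the uniform probability measure on the unit sphere of $\R^{d-1}$. Then
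\begin{equation}\label{eq:slice}
\cZ(I)=c_d\int_I\rho^{d-3}\,V(x)\,\rmd x\,,\qquad V(x)=\int\exp\Big(\sum_{i\le n}u(xs_i+\rho\,g_i\cdot\sigma)\Big)\nu(\rmd\sigma)\,,
\end{equation}
where $c_d=d^{(d-1)/2}|\cS^{d-2}(1)|$, and $c_d^{1/d}\to\sqrt{2\pi e}$ by Stirling's formula. We show that $\rho V(x)^{1/d}\to e^{f(x)}$ uniformly in $x$. Laplace's method then gives the main results (Appendix~\ref{app:main}).

\subsection{Projecting the sphere}
Let $E\subset\R^{d-1}$ be a subspace of dimension $1\le k\le d-4$. In polar coordinates on $E^\perp$, a point $\sigma\sim\nu$ decomposes as
\begin{equation}\label{eq:proj}
\sigma=z+\sqrt{1-|z|^2}\,\omega\,,\qquad z\in E\ \text{ with density proportional to }\ (1-|z|^2)_+^{(d-k-3)/2}\,,
\end{equation}
where $\omega$ is uniform on the unit sphere of $E^\perp$ and independent of $z$. A concave Hamiltonian that depends only on $z$ leaves $\omega$ untouched and keeps $z$ strongly log-concave. Overlap concentration follows from this (Appendix~\ref{app:overlap}).

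\subsection{Interpolating on the sphere}
For regular $u$ we compute $\E\log V(x)$ by interpolation (Appendix~\ref{app:mean}). Since $|\sigma|=1$, there is no self-overlap to track. The only error term has the form $\E\langle(R-\sfq)(U-\sfr)\rangle$, where $R,U$ are two overlaps and $\sfq,\sfr$ are the velocities of the path. As $R$ concentrates, it is enough to center one of the two factors, and the other velocity remains free. Centering $U$ gives the upper bound, and centering $R$ gives the lower bound.

\subsection{Restoring the hard constraint}
The matrix $A$ is well conditioned, so a small change of the margins amounts to a small translation of $z$. By~\eqref{eq:proj}, a suitable root of the volume is an $L^p$ norm of the Lipschitz function $(1-|z|^2)_+$, and hence is Lipschitz in the margins. A soft constraint is an average of hard constraints over small shifts of the margin. The two models are therefore close for every well conditioned $A$, and both the formula and the exponential probability bound carry over (Appendix~\ref{app:conc}).

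\subsection{Classical tools}\label{sec:tools}
Here $\psi$ denotes a real function, and Lipschitz constants refer to Euclidean distance.
\begin{itemize}
\item[(T1)] Marginals of log-concave functions are log-concave~\cite{Pr}.
\item[(T2)] If a probability measure has density $e^{-P}$ on an open convex set, with $P\in C^2$ and $\nabla^2P\succ0$, then $\Var\psi\le\E[\nabla\psi\cdot(\nabla^2P)^{-1}\nabla\psi]$ for square-integrable $\psi\in C^1$. See~\cite{BL} and \cite[Proposition 2.1]{BoL}.
\item[(T3)] If the set in (T2) is the whole space and $\nabla^2P\succeq\mathrm{Id}$, then every $\ell$-Lipschitz $\psi$ satisfies $\P(|\psi-\E\psi|\ge t)\le2e^{-t^2/(2\ell^2)}$ \cite[Chapter 5]{BGL}.
\item[(T4)] Under the uniform measure on the unit sphere of $\R^m$, every $\ell$-Lipschitz $\psi$ has variance at most $\ell^2/(m-1)$. For independent variables $z,\omega$, one has $\Var\psi(z,\omega)\le\E\Var_z\psi+\E\Var_\omega\psi$ \cite[Chapter 4]{BGL}.
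\item[(T5)] With probability at least $1-2e^{-t^2/2}$, all $n$ singular values of $A$ are within $\sqrt n+t$ of $\sqrt{d-1}$ \cite[Theorem II.13]{DS}.
\end{itemize}
The joint law of $s$, $A$ and any further independent standard Gaussians satisfies $\nabla^2P\succeq\mathrm{Id}$.

From now on $\alpha\in(0,1)$ is fixed and $d$ is large. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm. The letter $C$ denotes constants that do not depend on $d$.

\paragraph{Statement on use of AI:} This note and its proofs were written by an AI system.

\appendix
\section{The expected log-partition function of a slice}\label{app:mean}
\begin{theorem}\label{thm:mean}
For regular $u$ and every $x\in(-1,1)$,
\[
\lim_{d\to\infty}\frac1d\E\log V(x)=\inf_{q\in[0,1)}\big\{\alpha\Psi(x,q)+J(q)\big\}=f(x)-\log\rho\,,
\]
and this limit is finite.
\end{theorem}

\subsection{The interpolating model}
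Let $L$ be the Lipschitz constant of $u'$, and put $v_\tau(h)=\log\E_W\exp u(h+\sqrt\tau\,W)$ for $\tau\in[0,1]$. Since $u$ lies below an affine function, dominated convergence shows that $v_\tau(h)$ and $v_\tau'(h)$ are continuous in $(\tau,h)\in[0,1]\times\R$. For $\tau>0$ they are smooth, and
\begin{equation}\label{eq:heat}
\partial_\tau v_\tau=\tfrac12\big(v_\tau''+(v_\tau')^2\big)\,,\qquad-L\le v_\tau''\le0\,.
\end{equation}
The identity is the heat equation for $e^{v_\tau}$, and the upper bound is (T1). The lower bound holds because $u(h+\sqrt\tau\,W)+Lh^2/2$ is convex in $h$, and the operation $\log\E_W\exp$ preserves convexity by H\"older's inequality. Thus $|v_\tau'(h)|\le C(1+|h|)$ and $|v_\tau(h)|\le C(1+h^2)$, uniformly in $\tau$. In particular $\Psi(x,q)=\E v_{\rho^2(1-q)}(xS+\rho\sqrt q\,Z)$ is continuous in $q$ on the closed interval $[0,1]$.

Let $\zeta\in\R^n$ and $\eta\in\R^{d-1}$ be new independent standard Gaussian vectors. For $(t,a,b)$ in $\Delta=\{(t,a,b)\in[0,\infty)^3:t+a\le1\}$, write $v=v_{\rho^2(1-t-a)}$ and define
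\begin{gather*}
h(\sigma)=xs+\rho\sqrt t\,A\sigma+\rho\sqrt a\,\zeta\,,\qquad
H(\sigma)=\sum_{i\le n}v\big(h_i(\sigma)\big)+\sqrt{bd}\,\eta\cdot\sigma-\frac{bd}2\,,\\
F(t,a,b)=\frac1d\E\log\int e^{H}\rmd\nu\,.
\end{gather*}
Then $F(1,0,0)=\frac1d\E\log V(x)$. Let $\langle\cdot\rangle$ denote the average over independent samples $\sigma^1,\sigma^2$ from the probability measure proportional to $e^H\nu$. With $h^j=h(\sigma^j)$ and $v'$ acting coordinatewise, the two overlaps are
\[
R=\sigma^1\cdot\sigma^2\,,\qquad U=\frac{\rho^2}d\,v'(h^1)\cdot v'(h^2)\,.
\]
Put $T=\sqrt d+|s|+\|A\|+|\zeta|$. The growth bound on $v'$, together with (T3) and (T5), gives
\begin{equation}\label{eq:T}
|v'(h(\sigma))|\le CT\,,\qquad\E T^4\le Cd^2\,,\qquad\E\langle U^2\rangle\le C\,,
\end{equation}
uniformly on $\Delta$. Since $\langle R\rangle=|\langle\sigma^1\rangle|^2$ and $\langle U\rangle=\rho^2|\langle v'(h^1)\rangle|^2/d$, we have $\E\langle R\rangle\in[0,1]$ and $\E\langle U\rangle\in[0,C]$.

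In the interior of $\Delta$,
\begin{equation}\label{eq:deriv}
\partial_tF=-\tfrac12\E\langle RU\rangle\,,\qquad\partial_aF=-\tfrac12\E\langle U\rangle\,,\qquad\partial_bF=-\tfrac12\E\langle R\rangle\,.
\end{equation}
Indeed, by~\eqref{eq:heat},
\[
\partial_tF=\frac1{2d}\sum_{i\le n}\E\Big\langle\frac\rho{\sqrt t}\,v'(h_i^1)\,g_i\cdot\sigma^1-\rho^2\big(v''+(v')^2\big)(h_i^1)\Big\rangle\,,
\]
while Gaussian integration by parts in $g_i$, with $|\sigma^1|=1$, gives
\[
\E\big\langle v'(h_i^1)\,g_i\cdot\sigma^1\big\rangle=\rho\sqrt t\,\E\big\langle\big(v''+(v')^2\big)(h_i^1)-R\,v'(h_i^1)v'(h_i^2)\big\rangle\,.
\]
The computation of $\partial_aF$ is the same, with $\zeta_i$, $a$ and $1$ in place of $g_i\cdot\sigma^1$, $t$ and $R$. The formula for $\partial_bF$ follows from $\E\langle\eta\cdot\sigma^1\rangle=\sqrt{bd}\,\E\langle1-R\rangle$. By dominated convergence, $F$ and the right-hand sides of~\eqref{eq:deriv} are continuous on the closed convex set $\Delta$. So the chain rule applies along every $C^1$ path in $\Delta$, including on the boundary.

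The following estimate is proved in Appendix~\ref{app:overlap}.
\begin{lemma}\label{lem:overlap}
For each $M$ there is $C$ such that $\E\langle(R-\E\langle R\rangle)^2\rangle\le C/d$ on $\Delta\cap\{b\le M\}$.
\end{lemma}

\paragraph{The decoupled endpoint}
By rotation invariance of $\nu$,
\[
F(0,a,b)=\frac nd\Psi(x,a)+\E\ell_d\big(|\eta|\sqrt{b/d}\big)-\frac b2\,,\qquad\ell_d(\gamma)=\frac1d\log\int e^{d\gamma\sigma_1}\nu(\rmd\sigma)\,.
\]
By~\eqref{eq:proj} with $k=1$ and Laplace's method, $\ell_d(\gamma)\to\max_{|w|<1}\{\gamma w+\frac12\log(1-w^2)\}$. The functions $\ell_d$ are $1$-Lipschitz, and $|\eta|/\sqrt d\to1$ in $L^1$. Hence, uniformly for $a\in[0,1]$ and bounded $b$,
\begin{equation}\label{eq:endpoint}
F(0,a,b)\to\alpha\Psi(x,a)+\Lambda(b)\,,\qquad\Lambda(b)=\max_{|w|<1}\Big\{\sqrt b\,w+\frac12\log(1-w^2)\Big\}-\frac b2\,.
\end{equation}
The maximizer is $w=\sqrt{q_b}$, where $q_b\in[0,1)$ solves $q/(1-q)^2=b$. Since $J$ is convex and $2J'(q)=q/(1-q)^2$, substitution gives
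\begin{equation}\label{eq:dual}
\Lambda(b)=J(q_b)-\frac{bq_b}2=\min_{q\in[0,1)}\Big\{J(q)-\frac{bq}2\Big\}\,.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:mean}}
Let $\sfq:\Delta\to[0,1]$ and $\sfr:\Delta\to[0,M]$ be continuous, with $M$ independent of $d$. By Peano's theorem there is a $C^1$ solution on $[0,1]$ of
\[
a'(t)=\sfq\big(1-t,a(t),b(t)\big)\,,\qquad b'(t)=\sfr\big(1-t,a(t),b(t)\big)\,,\qquad a(0)=b(0)=0\,.
\]
(Extend $\sfq,\sfr$ to $\R^3$ by projecting onto $\Delta$. A solution has $0\le a(t)\le t$ and $0\le b(t)\le M$, so the path stays in $\Delta$.) By~\eqref{eq:deriv},
\[
\frac{\rmd}{\rmd t}F\big(1-t,a(t),b(t)\big)=\frac12\E\big\langle(R-\sfq)(U-\sfr)\big\rangle-\frac12\,\sfq\,\sfr\,.
\]
Suppose that $\sfq=\E\langle R\rangle$ or $\sfr=\E\langle U\rangle$. In both cases the expectation on the right is the covariance of $R$ and $U$ under $\E\langle\cdot\rangle$, which is $O(d^{-1/2})$ by Lemma~\ref{lem:overlap} and~\eqref{eq:T}. Integrating and using~\eqref{eq:endpoint}, we obtain
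\begin{equation}\label{eq:sumrule}
\frac1d\E\log V(x)=\alpha\Psi\big(x,a(1)\big)+\Lambda\big(b(1)\big)+\frac12\int_0^1\sfq\,\sfr\,\rmd t+o(1)\,.
\end{equation}

\paragraph{Upper bound}
Fix $q\in[0,1)$, and take $\sfq\equiv q$ and $\sfr=\E\langle U\rangle$. Then $a(1)=q$ and $\int_0^1\sfq\,\sfr\,\rmd t=q\,b(1)$. By~\eqref{eq:dual}, the right-hand side of~\eqref{eq:sumrule} is at most $\alpha\Psi(x,q)+J(q)+o(1)$.

\paragraph{Lower bound}
The Taylor polynomials $J_k(q)=\frac12\sum_{j=2}^k(1-\frac1j)q^j$ are nonnegative, nondecreasing and convex on $[0,1]$. They increase to $J$ on $[0,1)$, and $J_k(1)\to\infty$. Fix $k$, and take $\sfq=\E\langle R\rangle$ and $\sfr=2J_k'(\sfq)$. With $q_*=q_{b(1)}$, identity~\eqref{eq:dual} gives
\[
\Lambda\big(b(1)\big)+\frac12\int_0^1\sfq\,\sfr\,\rmd t=\int_0^1\big[J(q_*)+(\sfq-q_*)J_k'(\sfq)\big]\rmd t\ge\int_0^1J_k(\sfq)\,\rmd t\ge J_k\big(a(1)\big)\,.
\]
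Here we used $J(q_*)\ge J_k(q_*)\ge J_k(\sfq)+(q_*-\sfq)J_k'(\sfq)$ and then Jensen's inequality. Therefore
\[
\liminf_{d\to\infty}\frac1d\E\log V(x)\ge m:=\sup_k\min_{q\in[0,1]}\big\{\alpha\Psi(x,q)+J_k(q)\big\}\,,
\]
where $-\infty<m\le\alpha\Psi(x,0)$. The sets $\{q\in[0,1]:\alpha\Psi(x,q)+J_k(q)\le m\}$ are nonempty, compact and decreasing in $k$. A point $q$ common to all of them satisfies $q<1$ and $\alpha\Psi(x,q)+J(q)\le m$. This matches the upper bound.\qed

\section{Concentration and the hard constraint}\label{app:conc}
By (T3) and (T5), there is $C_0=C_0(\alpha,\lambda)$ such that the event
\[
\Omega=\big\{|s|\le C_0\sqrt d\,,\ \text{ all $n$ singular values of $A$ lie in }[\sqrt d/C_0,\,C_0\sqrt d\,]\big\}
\]
holds w.o.p.

\begin{theorem}\label{thm:uniform}
Let $u$ be regular or a hard constraint. Then $e^f$ is continuous on $(-1,1)$, we have $\sup_xV(x)^{1/d}\le C$ on $\Omega$, and for every $\eps>0$, w.o.p.,
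\[
\sup_{x\in(-1,1)}\big|\rho\,V(x)^{1/d}-e^{f(x)}\big|\le\eps\,.
\]
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:uniform} for regular functions}
Let $D$ be the $n\times d$ matrix with rows $(s_i,g_i)$, and let $Y(x)=\frac1d\log V(x)$. Since $|u'(h)|\le C(1+|h|)$, for any matrices $D,D'$ and unit vectors $w,w'$ we have
\begin{equation}\label{eq:lip}
\Big|\sum_{i\le n}u\big((Dw)_i\big)-\sum_{i\le n}u\big((D'w')_i\big)\Big|\le C\big(\sqrt d+\|D\|+\|D'\|\big)\,|Dw-D'w'|\,.
\end{equation}

Fix $x$. By~\eqref{eq:lip} with $w=w'=(x,\rho\sigma)$, the gradient of $Y(x)$ in the entries of $D$ has norm at most $C(\sqrt d+\|D\|)/d$. So $\Var Y(x)\le C/d$ by (T2), and Theorem~\ref{thm:mean} shows that $Y(x)\to f(x)-\log\rho$ in probability.

Again by~\eqref{eq:lip}, the restriction of $Y(x)$ to $\Omega$ is a $C/\sqrt d$-Lipschitz function of the entries of $D$. Extend it to a function $\widetilde Y$ on all matrices, with the same Lipschitz constant. By (T3), for every $\eps>0$ we have $|\widetilde Y-\E\widetilde Y|\le\eps$ w.o.p. As $\widetilde Y=Y(x)$ on $\Omega$, this forces $\E\widetilde Y\to f(x)-\log\rho$. Hence $|Y(x)-f(x)+\log\rho|\le2\eps$ w.o.p.

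Finally, on $\Omega$ the function $Y$ is bounded by $C$, by~\eqref{eq:lip} with $D'=0$. It is also $C$-Lipschitz in the variable $\arcsin x$, by~\eqref{eq:lip} with $D'=D$. The limit $f-\log\rho$ inherits both properties, so a union bound over a finite net makes the approximation uniform in $x$. It remains to exponentiate and multiply by $\rho$.\qed

\subsection{Proof of Theorem~\ref{thm:uniform} for the hard constraint}
The regular functions $u_\beta(h)=-\frac12\beta^2(\kappa-h)_+^2$ decrease to the hard constraint $u_\infty$ as $\beta\to\infty$. Let $V_\beta,\Phi_\beta,f_\beta$ be the corresponding quantities, and note that $V_\infty\le V_\beta\le1$. Put $p=(d-n-3)/2$, so that $p/d\to(1-\alpha)/2$.

\begin{lemma}\label{lem:hard}
There is $C_1=C_1(\alpha,\lambda)$ such that on $\Omega$, for all $\beta>0$ and $x\in(-1,1)$,
\[
V_\beta(x)^{1/p}\le V_\infty(x)^{1/p}+\frac{C_1}{\beta\rho}\,.
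\]
\end{lemma}
\begin{proof}
For $\xi\in\R^n$ let $Q(\xi)=\nu(A\sigma\ge\xi)$, the inequality being coordinatewise. Let $E$ be the row space of $A$, let $B$ be its unit ball, and put $\psi(z)=(1-|z|^2)_+$. Let $\pi$ be the multiple of Lebesgue measure on $E$ for which $\int\psi^p\,\rmd\pi=1$. By~\eqref{eq:proj} with $k=n$,
\[
Q(\xi)^{1/p}=\|\psi\|_{L^p(K_\xi,\,\pi)}\,,\qquad K_\xi=\{z\in E:Az\ge\xi\}\,.
\]
Given $\xi,\xi'$, choose $w\in E$ with $Aw=\xi-\xi'$. Then $K_{\xi'}+w=K_\xi$ and $|w|\le C_0|\xi-\xi'|/\sqrt d$. Since $\psi$ is $2$-Lipschitz and vanishes outside $B$, we have $\psi(z)\le\psi(z+w)+2|w|\one_B(z)$. Since $\psi\ge3/4$ on $B/2$, we have $\pi(B)\le2^n(4/3)^p$. Minkowski's inequality on $K_{\xi'}$ therefore gives
\begin{equation}\label{eq:margins}
Q(\xi')^{1/p}\le Q(\xi)^{1/p}+2|w|\,\pi(B)^{1/p}\le Q(\xi)^{1/p}+C_2\,\frac{|\xi-\xi'|}{\sqrt d}\,,\qquad C_2=C_2(\alpha,\lambda)\,.
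\end{equation}

Let $\chi\in\R^n$ have i.i.d.\ coordinates with $\P(\chi_i\ge t)=e^{-t_+^2/2}$, so that $e^{u_\beta(h)}=\P(h\ge\kappa-\chi_i/\beta)$. With $\xi_i=(\kappa-xs_i)/\rho$, Fubini's theorem gives
\[
V_\infty(x)=Q(\xi)\,,\qquad V_\beta(x)=\E_\chi Q\Big(\xi-\frac\chi{\beta\rho}\Big)\,.
\]
By~\eqref{eq:margins} and Minkowski's inequality in $\chi$,
\[
V_\beta(x)^{1/p}\le V_\infty(x)^{1/p}+\frac{C_2}{\beta\rho\sqrt d}\big(\E|\chi|^p\big)^{1/p}\,.
\]
The variable $|\chi|^2$ is chi-squared with $2n$ degrees of freedom, so $\E|\chi|^{2d}=\prod_{j=0}^{d-1}(2n+2j)\le(4d)^d$. As $p\le2d$, we get $(\E|\chi|^p)^{1/p}\le2\sqrt d$.
\end{proof}

Raise the bound of the lemma to the power $p/d\in[(1-\alpha)/4,1]$, use the subadditivity of this power, and multiply by $\rho$. On $\Omega$, for $C_1\le\beta\le\beta'\le\infty$ and all $x$, we obtain
\begin{equation}\label{eq:sandwich}
0\le\rho\,V_\beta(x)^{1/d}-\rho\,V_{\beta'}(x)^{1/d}\le\eps_\beta:=(C_1/\beta)^{(1-\alpha)/4}\,.
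\end{equation}
For finite $\beta'$, the regular case then gives $0\le e^{f_\beta}-e^{f_{\beta'}}\le\eps_\beta$. As $\beta'\to\infty$ we have $\Phi_{\beta'}\downarrow\Phi_\infty$ by monotone convergence, and hence $f_{\beta'}\downarrow f_\infty$, because infima commute. So $0\le e^{f_\beta}-e^{f_\infty}\le\eps_\beta$, and $e^{f_\infty}$ is continuous as a uniform limit of continuous functions.

Now fix $\beta\ge C_1$ with $\eps_\beta\le\eps/3$. The last bound, \eqref{eq:sandwich} with $\beta'=\infty$, and the regular case for $u_\beta$ at accuracy $\eps/3$ together prove the theorem.\qed

\section{Proof of the main results}\label{app:main}
\subsection{Proof of Theorem~\ref{thm:master}}
Put $w_d(x)=\rho V(x)^{1/d}$ and $m=\sup_Ie^f$. By Theorem~\ref{thm:uniform}, w.o.p.\ we have, for all $x$,
\[
|w_d-e^f|\le\eps\qquad\text{and}\qquad w_d^{\,d}\le\rho^{d-3}V=w_d^{\,d-3}\,V^{3/d}\le Cw_d^{\,d-3}\,.
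\]
By continuity, $e^f\ge m-\eps$ on some deterministic interval $I'\subseteq I$ of positive length. So~\eqref{eq:slice} gives
\[
|I'|\,(m-2\eps)_+^d\le\cZ(I)/c_d\le2C\,(m+\eps)^{d-3}\,.
\]
Take $d$-th roots, and recall that $c_d^{1/d}\to\sqrt{2\pi e}$ and that $\eps$ is arbitrary.\qed

\subsection{Proof of Theorems~\ref{thm:interp} and~\ref{thm:post}}
Before taking logarithms in Theorem~\ref{thm:master}, we need to know where $f$ is finite.
\begin{lemma}\label{lem:bounds}
For the hard constraint, with $\Gamma=1+\lambda+\kappa_+^2$,
\[
1-x^2-8\alpha\Gamma\le e^{2f(x)}\le1-x^2\,.
\]
Moreover, $f(0)>-\infty$ whenever $\kappa\le0$ and $\alpha<1$.
\end{lemma}
\begin{proof}
The upper bound is $f(x)\le\Phi(x,0)\le\log\rho$. Let $\cN(w)=\P(W\ge w)$. For $w\ge0$, the Cauchy--Schwarz inequality gives
\[
\tfrac12=\E\big[\one\{W\ge w\}\,e^{wW-w^2/2}\big]\le\cN(w)^{1/2}e^{w^2/2}\,.
\]
Hence $-\log\cN(w)\le2+w_+^2$ for all real $w$. With $t=1/(1-q)\ge1$, it follows that
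\begin{equation}\label{eq:Psi}
-\Psi(x,q)\le2+\frac t{\rho^2}\,\E\big(\kappa-xS-\rho\sqrt q\,Z\big)_+^2\le2+\frac{2\Gamma t}{\rho^2}\le\frac{4\Gamma t}{\rho^2}\,.
\end{equation}
We may assume that $\gamma=1-8\alpha\Gamma/\rho^2$ is positive, as the lower bound is trivial otherwise. Since $2J(q)=t-1-\log t$ and $\gamma t-1\ge\log(\gamma t)$,
\[
2\Phi(x,q)\ge\gamma t-1-\log t+\log\rho^2\ge\log(\gamma\rho^2)\,,
\]
which is the lower bound. If $x=0$ and $\kappa\le0$, the expectation in~\eqref{eq:Psi} is at most $1/2$. Then $2\Phi(0,q)\ge(1-\alpha)t-\log t-5$, which is bounded below.
\end{proof}

\paragraph{Interpolators}
The hypothesis of Theorem~\ref{thm:interp} is $8\alpha\Gamma<\delta$. By Lemma~\ref{lem:bounds}, $f$ is finite on $[-1+\delta,1-\delta]$, where $1-x^2\ge\delta$, and $9/10\le e^{2\phi}\le1$. Taking logarithms in Theorem~\ref{thm:master}, for $(-1,1)$ and for $I$, gives \eqref{eq:area} and~\eqref{eq:ldp}. For $|x|\ge9/10$ we have $e^{2f(x)}\le0.19$, so
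\begin{equation}\label{eq:gap}
\sup_{|x|\ge9/10}e^{f(x)-\phi}\le\frac12<e^{-1/2}\,.
\end{equation}
Theorem~\ref{thm:master} for $(-1,-9/10]$ and $[9/10,1)$ now gives~\eqref{eq:caps}.

\paragraph{Posterior}
Here $u$ is $\sqrt\lambda$-Lipschitz. By Jensen's inequality,
\[
\E u(xS+\rho W)\le\Psi(x,q)\le\log\E e^{u(xS+\rho W)}\,,
\]
so $|\Psi(x,q)-u(0)|\le\Gamma':=\log\E e^{\sqrt\lambda(|S|+|W|)}<\infty$. Since $\min J=0$, this gives $|f(x)-\alpha u(0)-\log\rho|\le\alpha\Gamma'$. Thus $f$ and $\phi$ are finite, and the first two bounds follow from Theorem~\ref{thm:master}. The supremum in~\eqref{eq:gap} is at most $\sqrt{0.19}\,e^{2\alpha\Gamma'}$. So \eqref{eq:gap} holds for $\alpha<\alpha_0(\lambda):=\min\{1,1/(20\Gamma')\}$, and the third bound follows as before.\qed

\subsection{Proof of Corollary~\ref{cor:typical}}
On $\Omega$, with $E$ and $\pi$ as in the proof of Lemma~\ref{lem:hard}, formula~\eqref{eq:proj} and the substitution $w=\rho z$ give
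\[
e^{px^2}\rho^{d-3}V(x)=\int_Ee^{px^2}\big(1-x^2-|w|^2\big)_+^p\exp\Big(\sum_{i\le n}u(xs_i+g_i\cdot w)\Big)\pi(\rmd w)\,.
\]
The Hessian of $\log(1-x^2-|w|^2)$ is at most $-2\,\mathrm{Id}$, so the integrand is log-concave in $(x,w)$. By (T1), the left-hand side is log-concave in $x$. Taking $d$-th roots and applying Theorem~\ref{thm:uniform}, we find that $f(x)+\frac{1-\alpha}2x^2$ is concave. The function $e^f$ is continuous, at most $C\rho$, and not identically zero, so $f$ has a maximizer $x_\star\in(-1,1)$. Strong concavity gives the stated inequality, and with it uniqueness.\qed

\section{Overlap concentration: proof of Lemma~\ref{lem:overlap}}\label{app:overlap}
\begin{lemma}\label{lem:poincare}
Let $H:\R^{d-1}\to\R$ be concave and $C^2$. Suppose that $H(\sigma)$ depends only on the orthogonal projection of $\sigma$ onto a subspace $E$ of dimension $1\le k\le d-4$. If $\psi\in C^1$ is $\ell$-Lipschitz on the unit sphere, then under the probability measure proportional to $e^H\nu$,
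\[
\Var\psi\le\frac{2\ell^2}{d-k-3}\,.
\]
\end{lemma}
\begin{proof}
Write $\sigma=z+\sqrt{1-|z|^2}\,\omega$ as in~\eqref{eq:proj}, and put $m=d-k-3$. Under the tilted measure, $z$ and $\omega$ are still independent and $\omega$ is still uniform. For fixed $z$, (T4) gives $\Var_\omega\psi\le\ell^2/(m+1)$.

On the open unit ball of $E$, the density of $z$ is proportional to $e^{-P}$, where $P(z)=-H(z)-\frac m2\log(1-|z|^2)$. Since $H$ is concave,
\[
\nabla^2P\succeq m\Big(\frac{\mathrm{Id}}{1-|z|^2}+\frac{2zz^\top}{(1-|z|^2)^2}\Big)\succeq m\,G\,,\qquad G:=\mathrm{Id}+\frac{zz^\top}{1-|z|^2}\,.
\]
For fixed $\omega$, the derivative of $z\mapsto\sigma$ in a direction $e\in E$ has squared length $e\cdot Ge$. Hence $(e\cdot\nabla_z\psi)^2\le\ell^2\,e\cdot Ge$ for all $e$, that is, $\nabla_z\psi\cdot G^{-1}\nabla_z\psi\le\ell^2$. Now (T2) gives $\Var_z\psi\le\ell^2/m$, and we add the two bounds using (T4).
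\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:overlap}]
By continuity we may assume that $(t,a,b)$ is interior to $\Delta$. The Hamiltonian $H$ of Appendix~\ref{app:mean} is then smooth and concave, and it depends only on the projection of $\sigma$ onto the span of $g_1,\dots,g_n,\eta$. This span has dimension at most $\alpha d+1$. By Lemma~\ref{lem:poincare}, an $\ell$-Lipschitz $C^1$ function of $\sigma$ has Gibbs variance at most $C\ell^2/d$.

\emph{Fluctuations at fixed disorder.} The overlap $R$ is $1$-Lipschitz in each of $\sigma^1,\sigma^2$. By (T4), $\langle(R-\langle R\rangle)^2\rangle\le C/d$.

\emph{Fluctuations over the disorder.} Let $\bar\sigma=\langle\sigma^1\rangle$, so that $\langle R\rangle=|\bar\sigma|^2$ and $|\bar\sigma|\le1$. Differentiate with respect to $(s,A,\zeta,\eta)$ along a Euclidean unit vector $(\dot s,\dot A,\dot\zeta,\dot\eta)$. The derivative of $H$ is
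\[
\dot H(\sigma)=v'(h(\sigma))\cdot\dot h(\sigma)+\sqrt{bd}\,\dot\eta\cdot\sigma\,,\qquad\dot h(\sigma)=x\dot s+\rho\sqrt t\,\dot A\sigma+\rho\sqrt a\,\dot\zeta\,.
\]
On the sphere, $\dot h$ is $1$-Lipschitz, and $|\dot h|\le1$ because $x^2+\rho^2(t+a)\le1$. By \eqref{eq:heat} and~\eqref{eq:T}, the vector $v'(h(\sigma))$ is $LT$-Lipschitz in $\sigma$ and has norm at most $CT$. Since $b\le M$, it follows that $\dot H$ is $CT$-Lipschitz.

The derivative of $|\bar\sigma|^2$ is the Gibbs covariance $2\Cov(\bar\sigma\cdot\sigma,\dot H(\sigma))$. By the Cauchy--Schwarz inequality and the variance bound above, its absolute value is at most $CT/d$. The direction was arbitrary, so the gradient of $\langle R\rangle$ in the disorder has norm at most $CT/d$. By (T2), $\Var\langle R\rangle\le C\E T^2/d^2\le C/d$. Adding the two contributions proves the lemma.
\end{proof}

\end{document}
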